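\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
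\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Positive Energy Representations and Holomorphic Induction\\ Without Analytic Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\rho$ be a smooth positive energy representation of $G\rtimes_\alpha\R$, where $G$ is a connected regular Fr\'echet--Lie group. Suppose that the closure $V$ of the smooth vectors annihilated by the energy-lowering subalgebra is cyclic. For BCH groups satisfying the splitting condition, Niestijl showed that the representation of the fixed point group $H$ on $V$ determines $\rho|_G$, and that $\cB(\cH)^G\cong\cB(V)^H$, provided that $G$-analytic vectors are dense in $V$. We remove this proviso. If the action has a spectral gap or is almost periodic, we also remove the BCH assumption, and the conclusions hold for every smooth ground state representation. This answers a question of Neeb and Russo for smooth representations of these groups. We also solve a problem of Niestijl: if the Lie algebra has a local Gauss decomposition, then every $H$-analytic vector in $V$ is $G$-analytic.
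\end{abstract}

\tableofcontents

\section{Introduction}

We study unitary representations of a connected Fr\'echet--Lie group $G$ that are covariant for a smooth $\R$-action $\alpha$. A smooth unitary representation $(\rho,\cH)$ of $G^\sharp:=G\rtimes_\alpha\R$ is of \emph{positive energy} if the generator $A$ of $\rho(1,t)=e^{itA}$ is non-negative. It is a \emph{ground state representation} if moreover $\cH(0):=\ker A$ is cyclic. Let $\n_-\subseteq\g_\C$ be the subalgebra that lowers the energy, and let $V(\rho)$ be the closure of the space of smooth vectors annihilated by $\n_-$. Highest weight theory suggests that $\rho$ is governed by the representation on $V(\rho)$ of the connected group $H$ of $\alpha$-fixed points. For the Lie algebra this is a consequence of the PBW Theorem. The difficulty lies in passing to the group, because a smooth matrix coefficient need not be determined by its Taylor series.

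Holomorphic induction overcomes this difficulty by means of analyticity. Neeb developed it for norm-continuous representations of $H$, first for Banach--Lie groups \cite{Ne13} and then for certain Fr\'echet--Lie groups \cite[App.~C]{Ne14}. The work closest to ours is that of Niestijl \cite{Ni23}, who removed norm-continuity. He considers regular BCH Fr\'echet--Lie groups for which $\g_\C=\n_-\oplus\h_\C\oplus\n_+$, and proves the following \cite[Thm.~7.1.6, Cor.~7.1.10, Cor.~7.1.11]{Ni23}. If $V(\rho)$ is cyclic \emph{and contains a dense set of $G$-analytic vectors}, then $\rho|_G$ is holomorphically induced from $V(\rho)$, the $H$-representation on $V(\rho)$ determines $\rho|_G$, and $\cB(\cH)^G\cong\cB(V(\rho))^H$. His main theorem on ground state representations \cite[Thm.~7.1.17]{Ni23} is the case $V(\rho)=\cH(0)$.

Neeb and Russo \cite{NR} call a ground state representation \emph{strict} if every operator on $\cH(0)$ that commutes with $G^\alpha$ extends to an operator commuting with $G$. They prove strictness for several classes of groups, including connected compact groups, and they give a non-strict example when no splitting condition holds. They ask whether every ground state representation is strict when $\alpha$ is periodic \cite[Sec.~2.3]{NR}. There are also results for particular groups, such as the Virasoro group \cite{NS15} and gauge groups \cite[Ch.~9]{JN21}. For the Lie algebra of rapidly decreasing loops, uniqueness of the vacuum representation is due to Tanimoto \cite{Ta11}.

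We show that analytic vectors are not needed. Our main result, Theorem~\ref{thm:main}, gives the uniqueness statement and the isomorphism of commutants in the setting of \cite{Ni23}, for every positive energy representation in which $V(\rho)$ is cyclic. It also applies to groups that are not BCH, if the action on $\g$ has a spectral gap or is almost periodic. For ground state representations, $V(\rho)$ is automatically cyclic in these two cases, and also if $G$ is a Banach--Lie group or the action on $\g$ is equicontinuous (Theorem~\ref{thm:ground}). In particular, the question of Neeb and Russo has a positive answer for smooth representations of connected regular Fr\'echet--Lie groups. The definition of holomorphic induction in \cite{Ni23} itself requires $H$-analytic vectors. Theorem~\ref{thm:analytic} shows that under a local Gauss decomposition these are $G$-analytic, which solves \cite[Problem~7.1.23]{Ni23}.

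The proof replaces analyticity by positivity. Each conjugate $Y=\rho(g)A\rho(g)^{-1}$ is a positive operator coming from the Lie algebra. We bound $Y$, or a nearby element, by the real part of an operator $L$ that does not raise the energy and whose resolvent we can control. An elementary lemma then shows that the subspaces of interest reduce $Y$, and this suffices to make them $G$-invariant. The choice of $L$ is modelled on the completion of a positive harmonic function to a holomorphic one, as in the description of holomorphic semiflows on the disc \cite{BP78}. We also use the estimates behind Nelson's commutator theorem \cite[Sec.~X.5]{RS75}, whose use for infinite-dimensional Lie groups is well established \cite{TL99,Ze15}. Two cases are not settled here, and are recorded in Problem~\ref{prob}.

\subsubsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the setting and collects some estimates.
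\item Section~\ref{sec:inv} shows that $\g$-modules generated by suitable subspaces of $V(\rho)$ have $G$-invariant closure.
\item Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:ground} applies it to ground state representations.
\item Section~\ref{sec:analytic} compares $H$-analytic and $G$-analytic vectors.
\item Section~\ref{sec:examples} gives examples that lie outside the scope of \cite{Ni23}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}

Throughout, $G$ is a connected regular Fr\'echet--Lie group and $\alpha$ is a smooth $\R$-action on $G$ by automorphisms. Let $\dot\alpha$ be the induced action on $\g_\C$ and let $D$ be its generator. We assume that $\dot\alpha$ is \emph{polynomially bounded}: for each continuous seminorm $p$ there are a continuous seminorm $q$ and $k\in\mathbb N$ with $p(\dot\alpha_t\xi)\le(1+|t|^k)q(\xi)$. This follows from the polynomial growth assumed in \cite[Sec.~7]{Ni23}. The group $G^\sharp$ is again regular, with Lie algebra $\g^\sharp=\g\rtimes_D\R\bd$. We write $x\mapsto x^*$ for the antilinear anti-involution of $\cU(\g^\sharp_\C)$ with $\xi^*=-\xi$ on $\g^\sharp$.

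For a Schwartz function $f$, put $\dot\alpha_f:=\int f(t)\dot\alpha_t\,dt$ and $\hat f(p):=\int f(t)e^{itp}dt$. For closed $E\subseteq\R$, the Arveson spectral subspace $\g_\C(E)$ consists of the elements annihilated by all $\dot\alpha_f$ with $\operatorname{supp}\hat f\cap E=\emptyset$. Define
\[
\h:=\g\cap\ker D,\qquad \n_-:=\overline{\bigcup_{\delta>0}\g_\C((-\infty,-\delta])},\qquad \n_+:=\overline{\bigcup_{\delta>0}\g_\C([\delta,\infty))},\qquad\fb_-:=\h_\C+\n_-.
\]
Let $H\subseteq G^\alpha$ be the subgroup generated by $\exp\h$. If $G$ is BCH, then $H=(G^\alpha)_0$. We have $[\g_\C(E),\g_\C(F)]\subseteq\g_\C(\overline{E+F})$. The spaces $\n_\pm$ are subalgebras, invariant under $\dot\alpha$, $\Ad_H$ and $\ad_\h$, and $\n_\pm^*=\n_\mp$. See \cite[Sec.~6.2, Lem.~7.1.2]{Ni23}, where the proofs of these facts do not use the BCH property.

From now on we assume \emph{one} of the following conditions.
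\begin{description}
\item[(BCH)] $G$ is BCH, meaning that it is analytic and $\exp$ is an analytic local diffeomorphism at $0$, and $\g_\C=\n_-\oplus\h_\C\oplus\n_+$.
\item[(SG)] $\g_\C=\g_\C((-\infty,-\delta])\oplus\h_\C\oplus\g_\C([\delta,\infty))$ for some $\delta>0$.
\item[(AP)] $\dot\alpha$ is the composition of a continuous homomorphism $\R\to K$, with dense image in a compact group $K$, and a continuous linear action $K\times\g\to\g$.
\end{description}
The first is the setting of \cite[Sec.~7]{Ni23}. Under (SG) the projections onto the three summands are continuous and equivariant, so the outer summands are $\n_-$ and $\n_+$.

Under (BCH) or (SG), put $\m_\pm:=\n_\pm$. Under (AP), let $\m_\pm\subseteq\n_\pm$ be spanned by the eigenvectors of $-iD$ with positive, respectively negative, eigenvalue. In each case $\g_\circ:=\m_-\oplus\h_\C\oplus\m_+$ is a dense subalgebra of $\g_\C$; under (AP) this is the Peter--Weyl Theorem. The PBW Theorem provides a projection
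\[
E_0:\cU(\g_\circ)\to\cU(\h_\C)\qquad\text{with kernel}\qquad \m_+\cU(\g_\circ)+\cU(\g_\circ)\m_-,
\]
and $E_0(x^*)=E_0(x)^*$.

By an \emph{approximate identity} we mean a sequence $f_n(t)=nf(nt)$ with $\hat f\in C_c^\infty(\R)$ and $\hat f(0)=1$. Then $\dot\alpha_{f_n}\xi\to\xi$ for all $\xi\in\g_\C$.

\begin{lemma}\label{lem:dense}
The space $\h+D\g$ is dense in $\g$.
\end{lemma}
\begin{proof}
Suppose that $\xi$ has spectrum in $[\delta,\infty)$ or in $(-\infty,-\delta]$. We can change $\hat f_n$ so that it vanishes near $0$, without changing $\dot\alpha_{f_n}\xi$. The new function is the derivative of a Schwartz function $k$, and $\dot\alpha_{k'}\xi=-D\dot\alpha_k\xi$. Hence $\n_\pm\subseteq\overline{D\g_\C}$. Now use that $\g_\circ$ is dense.
\end{proof}

\subsection{Smooth vectors}

Let $(\rho,\cH)$ be a smooth unitary representation of $G^\sharp$, so that the space $\cH^\infty$ of smooth vectors is dense. Inner products are linear in the second variable. We abbreviate $d\rho(x)\psi$ to $x\psi$. For $\psi\in\cH^\infty$, the multilinear maps $(\xi_1,\dots,\xi_n)\mapsto\xi_1\cdots\xi_n\psi$ are continuous. Write $U_t:=\rho(1,t)=e^{itA}$ and $U_f:=\int f(t)U_t\,dt$, and let $\cH(F)$ be the spectral subspace of $A$ for a closed set $F$. By \cite[Thm.~2.3, Thm.~3.1]{NSZ15}, the operators $U_f$ preserve $\cH^\infty$ for Schwartz $f$, and
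\begin{equation}\label{eq:spec}
xU_f\psi=\int f(t)U_t\dot\alpha_{-t}(x)\psi\,dt,\qquad
\g_\C(E)\big(\cH^\infty\cap\cH(F)\big)\subseteq\cH(\overline{E+F}).
\end{equation}
In particular $xU_{f_n}\psi\to x\psi$ for an approximate identity. If $A\ge0$, then
\begin{equation}\label{eq:zero}
\n_+\cH^\infty\perp\cH(0)\qquad\text{and}\qquad\n_-\big(\cH^\infty\cap\cH(0)\big)=\{0\}.
\end{equation}
Define
\[
V^\infty:=\{v\in\cH^\infty:\n_-v=\{0\}\},\qquad V=V(\rho):=\overline{V^\infty}.
\]
Both spaces are $H\times\R$-invariant, and $V^\infty$ is invariant under $\h$ and $\bd$. We have $V\perp\n_+\cH^\infty$, and hence $V\cap\cH^\infty=V^\infty$. With $p_V$ the orthogonal projection onto $V$, it follows that
\begin{equation}\label{eq:E0}
p_Vxv=E_0(x)v\qquad(x\in\cU(\g_\circ),\ v\in V^\infty).
\end{equation}

The next criterion is a variant of known ones, cf.\ \cite[Prop.~2.3]{Ze15}.

\begin{lemma}\label{lem:smooth}
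Let $\Gamma$ be $G$ or $G^\sharp$, and let $v\in\cH$. Suppose that $\phi\mapsto\ip{x^*\phi}{v}$ is bounded on $\cH^\infty$, for the norm of $\cH$, for every $x$ in the enveloping algebra of $\Gamma$. Then $v$ is a smooth vector for $\Gamma$.
\end{lemma}
\begin{proof}
Define $xv\in\cH$ by $\ip{\phi}{xv}=\ip{x^*\phi}{v}$. These vectors again satisfy the hypothesis. The multilinear map $(\xi_1,\dots,\xi_n)\mapsto\xi_1\cdots\xi_nv$ is separately continuous by the Closed Graph Theorem. It is therefore continuous, as the Lie algebra is Fr\'echet. Thus the maps $F_n(g,\xi_1,\dots,\xi_n):=\rho(g)\xi_1\cdots\xi_nv$ are continuous. Let $\gamma$ be a smooth curve in $\Gamma$ with left logarithmic derivative $\xi(t)$. Pairing with $\phi\in\cH^\infty$ shows that
\[
\rho(\gamma(t))xv-\rho(\gamma(0))xv=\int_0^t\rho(\gamma(s))\xi(s)xv\,ds.
\]
So each $F_n$ is $C^1$, with partial derivatives given by $F_n$ and $F_{n+1}$. By induction, $F_0$ is smooth.
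\end{proof}

\subsection{Two estimates}

For a self-adjoint operator $N$, let $C^\infty(N):=\bigcap_k\dom N^k$, with its Fr\'echet topology. A subspace of $C^\infty(N)$ that is norm-dense and invariant under $e^{i\R N}$ is dense in $C^\infty(N)$ \cite{Po72}. The following estimate is standard, cf.\ \cite[Sec.~X.5]{RS75}.

\begin{lemma}\label{lem:comm}
Let $N\ge0$ be self-adjoint, and let $\cF$ be a dense subspace of $\dom N$ that is invariant under $N$ and $e^{i\R N}$. Let $Z:\cF\to\cF$ be linear and put $Z_k:=(\ad N)^kZ$. If $|\ip{\phi}{Z_k\phi}|\le C_k\ip{\phi}{(1+N)\phi}$ for all $k\ge0$ and $\phi\in\cF$, then $Z$ extends to a continuous operator on $C^\infty(N)$.
\end{lemma}
\begin{proof}
Put $\Lambda:=1+N$. Polarization gives $\|\Lambda^{-1/2}Z_k\phi\|\le2C_k\|\Lambda^{1/2}\phi\|$. Since $\Lambda^mZ=\sum_k\binom mkZ_k\Lambda^{m-k}$, we obtain $\|\Lambda^{m-1/2}Z\phi\|\le C'_m\|\Lambda^{m+1/2}\phi\|$ for all $m$.
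\end{proof}

\begin{lemma}\label{lem:type}
Assume {\rm(BCH)} and let $b\in\g_\C$. There is $c>0$ such that the operators $c^{-n}(\ad b)^n$, $n\geq0$, are equicontinuous. Thus $z\mapsto e^{z\ad b}\xi$ is entire, and for each continuous seminorm $p$ there is another one, $q$, with $p(e^{z\ad b}\xi)\le e^{c|z|}q(\xi)$. If $b\in\g$, then $\Ad(e^{sb})=e^{s\ad b}$.
\end{lemma}
\begin{proof}
The local product $x*y=\log(e^xe^y)$ extends holomorphically to a $0$-neighborhood in $\g_\C^2$, and its Taylor series is the BCH series \cite[Thm.~IV.2.8]{Ne06}. So there is $r>0$, independent of $\xi$, such that
\[
z\mapsto\frac{d}{ds}\Big|_{s=0}(zb)*(s\xi)=\frac{z\ad b}{1-e^{-z\ad b}}\,\xi
\]
is holomorphic near $\{|z|\le r\}$. The coefficient of $z^{2n}$ is $\frac{B_{2n}}{(2n)!}(\ad b)^{2n}\xi$, and the Bernoulli numbers satisfy $|B_{2n}|/(2n)!\ge(2\pi)^{-2n}$. With $c:=2\pi/r$, Cauchy's estimates show that $c^{-2n}(\ad b)^{2n}\xi$ is bounded. Apply this also to $[b,\xi]$, and use the Banach--Steinhaus Theorem. For the last claim, note that $\Ad(e^{-sb})e^{s\ad b}\xi$ has derivative zero.
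\end{proof}

\section{Accretive operators and invariant subspaces}\label{sec:inv}

In this section and the next, $\rho$ is a smooth positive energy representation of $G^\sharp$.

\begin{theorem}\label{thm:inv}
Let $W\subseteq V$ be a closed $H\times\R$-invariant subspace, and put $W^\infty:=W\cap\cH^\infty$. Then the closure of $\cU(\g_\C)W^\infty$ is $G^\sharp$-invariant.
\end{theorem}

\subsubsection*{The proof of Theorem~\ref{thm:inv}}

The following observation takes the place of the identity theorem for analytic functions.

\begin{lemma}\label{lem:key}
Let $\cE\subseteq\cH$ be a dense subspace. Let $Y,L,L^\dagger:\cE\to\cH$ be linear maps satisfying
\[
\ip{\psi}{L\phi}=\ip{L^\dagger\psi}{\phi},\qquad0\le\ip{\phi}{Y\phi}\le\Re\ip{\phi}{L\phi}\qquad(\phi,\psi\in\cE).
\]
Let $\cD\subseteq\cE$ be a subspace with closure $\cK$, and let $P$ be the orthogonal projection onto $\cK$. Suppose that $Y\cD\subseteq\cK$, and that $(1+\epsilon L)\cD$ is a dense subspace of $\cK$ for every $\epsilon>0$. Then
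\[
\ip{P\psi}{Y\chi}=\ip{Y\psi}{P\chi}\qquad(\psi,\chi\in\cE).
\]
\end{lemma}
\begin{proof}
Fix $\psi\in\cE$. Choose $\phi_\epsilon\in\cD$ with $(1+\epsilon L)\phi_\epsilon=P\psi+e_\epsilon$ and $\|e_\epsilon\|\le\epsilon$. As $\Re L\geq0$, we have $\|\phi_\epsilon\|\le\|\psi\|+\epsilon$. For $\chi\in\cE$ we have $\ip{\chi}{\epsilon L\phi_\epsilon}=\epsilon\ip{L^\dagger\chi}{\phi_\epsilon}\to0$. Hence $\phi_\epsilon\to P\psi$ weakly as $\epsilon\to0$. Since $L\phi_\epsilon\in\cK$,
\begin{align*}
\ip{\phi_\epsilon}{Y\phi_\epsilon}&\le\Re\ip{P\psi+e_\epsilon-\epsilon L\phi_\epsilon}{L\phi_\epsilon}\\
&\le\Re\ip{L^\dagger\psi}{\phi_\epsilon}+\epsilon\|L\phi_\epsilon\|-\epsilon\|L\phi_\epsilon\|^2
\le\|L^\dagger\psi\|(\|\psi\|+\epsilon)+\epsilon/4.
\end{align*}
Let $S$ be the square root of the Friedrichs extension of $Y$. The estimate shows that $S\phi_\epsilon$ is bounded. So $P\psi\in\dom S$ and $S\phi_\epsilon\to SP\psi$ weakly. Likewise $P\chi\in\dom S$ for every $\chi\in\cE$. As $Y\phi_\epsilon\in\cK$,
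\[
\ip{\phi_\epsilon}{Y\chi}=\ip{Y\phi_\epsilon}{P\chi}=\ip{S\phi_\epsilon}{SP\chi}.
\]
In the limit we get $\ip{P\psi}{Y\chi}=\ip{SP\psi}{SP\chi}$. The right-hand side is Hermitian in $(\psi,\chi)$, which proves the claim.
\end{proof}

For an orthogonal projection $P$ on $\cH$, consider the closed linear subspace
\[
\fk_P:=\{\xi\in\g^\sharp:\ip{\xi\psi}{P\chi}+\ip{\psi}{P\xi\chi}=0\text{ for all }\psi,\chi\in\cH^\infty\}.
\]
Differentiating $\ip{\rho(e^{t\xi})\psi}{P\rho(e^{t\xi})\chi}$ shows that $\xi\in\fk_P$ if and only if $P$ commutes with $\rho(e^{\R\xi})$.

\begin{lemma}\label{lem:lie}
If $\fk_P$ contains $\h$ and $\Ad_G\bd$, then $P$ commutes with $\rho(G^\sharp)$.
\end{lemma}
\begin{proof}
Differentiating $\Ad(e^{s\xi})\bd\in\fk_P$ gives $D\g\subseteq\fk_P$. So $\fk_P=\g^\sharp$ by Lemma~\ref{lem:dense}. Hence $\ip{\rho(g)\psi}{P\rho(g)\chi}$ is constant along smooth curves in the connected group $G^\sharp$.
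\end{proof}

For $y,y'\in\g^\sharp$, write $y\preceq y'$ if $-i\,d\rho(y'-y)\ge0$ on $\cH^\infty$. The cone $\{y\succeq0\}$ is closed, convex and $\Ad$-invariant, and it contains $\bd$.

\begin{lemma}\label{lem:dom}
Assume {\rm(SG)} or {\rm(AP)}, and let $g\in G$. There are $h\in\h$, a sequence $y_n\to\Ad_g\bd$ in $\g^\sharp$ and constants $C_n>0$ such that $0\preceq y_n\preceq C_n(\bd+h)$.
\end{lemma}
\begin{proof}
Write $\Ad_g\bd=\bd+\zeta$ with $\zeta\in\g$. Then $\bd+\dot\alpha_t\zeta\succeq0$ for all $t$. Under (SG), choose a Schwartz probability density $w$ with $w(0)>0$ and $\operatorname{supp}\hat w\subseteq(-\delta,\delta)$. Then $h:=\dot\alpha_w\zeta$ lies in $\h$. Let $w_n$ be continuous probability densities whose supports shrink to $0$, chosen so that $w_n\le C_nw$. Then $y_n:=\bd+\dot\alpha_{w_n}\zeta$ is as required. Under (AP), we have $\bd+k\zeta\succeq0$ for all $k\in K$ by continuity. Take $h:=\int_Kk\zeta\,dk\in\h$ and $y_n:=\bd+\int_Kw_n(k)k\zeta\,dk$, where the $w_n$ are continuous probability densities on $K$ such that $y_n\to\bd+\zeta$.
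\end{proof}

In the BCH case there need not be a dominating element in $\bd+\h$. We use a non-symmetric operator instead.

\begin{lemma}\label{lem:range}
Assume {\rm(BCH)}, and put $\cD:=\cU(\g_\C)W^\infty$. For $g\in G$, decompose
\[
-i\Ad_g\bd=-i\bd+y_-+y_0+y_+,\qquad y_\pm\in\n_\pm,\quad y_0\in\h_\C.
\]
Put $b:=y_0+2y_-$ and $L:=A+d\rho(b)$. Then $\Re L=\rho(g)A\rho(g)^{-1}$ on $\cH^\infty$, and $(1+\epsilon L)\cD$ is dense in $\cD$ for every $\epsilon>0$.
\end{lemma}
\begin{proof}
The first assertion follows from $y_0^*=y_0$ and $y_-^*=y_+$. For $R>0$, let $\cD_R$ be spanned by the vectors
\begin{equation}\label{eq:monomial}
\xi_1\cdots\xi_nv,\qquad\xi_j\in\g_\C((-\infty,r_j]),\quad v\in W^\infty\cap\cH([0,r_0]),\quad r_j\ge0,\quad r_0+\dots+r_n\le R.
\end{equation}
Using an approximate identity, we see that $\bigcup_R\cD_R$ is dense in $\cD$. The space $\cD_R$ is invariant under $U_t$, and under $B:=d\rho(b)$ because $b\in\g_\C((-\infty,0])$. By \eqref{eq:spec} it lies in $\cH([0,R])$. So $A$ is a bounded operator on $\cK_R:=\overline{\cD_R}$, and $\Re B=\Re L-A\ge-R$ on $\cD_R$.

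We claim that $(\lambda+B)\cD_R$ is dense in $\cK_R$ for $\lambda>R$. Take a vector as in \eqref{eq:monomial}. Put $h:=iy_0\in\h$ and $\gamma_a(s):=\sqrt{a/\pi}\,e^{-as^2}$, and define for $t\in\R$
\[
v(t):=\int_\R\gamma_a(s-it)\rho(e^{sh})v\,ds,\qquad\xi_j(t):=e^{-t\ad b}\xi_j,\qquad\phi(t):=\xi_1(t)\cdots\xi_n(t)v(t).
\]
By Lemma~\ref{lem:type}, for each $k$ there is a continuous seminorm $q$ on $\g^\sharp_\C$ with
\[
\|\eta_1\cdots\eta_k\rho(e^{sh})v\|\le e^{kc|s|}q(\eta_1)\cdots q(\eta_k).
\]
So $v(t)\in\cH^\infty$ by Lemma~\ref{lem:smooth}, and we may differentiate under the integral sign, also after applying elements of the enveloping algebra. It follows that $v(t)\in W^\infty\cap\cH([0,r_0])$, and integration by parts gives $v'(t)=-y_0v(t)=-Bv(t)$. Moreover, $\ad b$ preserves the closed subspaces $\g_\C((-\infty,r_j])$. Thus $\phi(t)\in\cD_R$, and the product rule gives $\phi'(t)=-B\phi(t)$. Consequently $\|\phi(t)\|\le e^{Rt}\|\phi(0)\|$ for $t\ge0$.

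Now let $\eta\in\cK_R$ be orthogonal to $(\lambda+B)\cD_R$. Then $\ip{\eta}{\phi(t)}=e^{\lambda t}\ip{\eta}{\phi(0)}$. As $\lambda>R$, this forces $\ip{\eta}{\phi(0)}=0$. Letting $a\to\infty$, we find that $\eta$ is orthogonal to $\xi_1\cdots\xi_nv$. Hence $\eta=0$, which proves the claim.

Let $\overline B$ be the closure of $B|_{\cD_R}$ in $\cK_R$. By the claim, $\lambda+\overline B$ has an inverse of norm at most $(\lambda-R)^{-1}$. A Neumann series shows that $\lambda+A+\overline B$ is onto $\cK_R$ for $\lambda>2R$. The closed operator $A+\overline B$ is accretive, so $\lambda+A+\overline B$ is onto for all $\lambda>0$ \cite[Sec.~X.8]{RS75}. Thus $(1+\epsilon L)\cD_R$ is dense in $\cK_R$ for all $R$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The space $\cD:=\cU(\g_\C)W^\infty$ is invariant under $\g^\sharp$ and $H\times\R$. Let $P$ be the projection onto its closure, so that $\h\subseteq\fk_P$. By Lemma~\ref{lem:lie}, it suffices to show that $\Ad_g\bd\in\fk_P$ for all $g\in G$. We use Lemma~\ref{lem:key} with $\cE=\cH^\infty$.

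Under (BCH), take $Y=\rho(g)A\rho(g)^{-1}$ and $L$ as in Lemma~\ref{lem:range}. Under (SG) or (AP), take $Y=-i\,d\rho(y_n)$ and $L=-iC_nd\rho(\bd+h)$ as in Lemma~\ref{lem:dom}. In this case $\cD$ is invariant under $\rho(e^{s(\bd+h)})=U_s\rho(e^{sh})$. So $L|_\cD$ is non-negative and essentially self-adjoint in $\overline\cD$, and the range condition holds. We obtain $y_n\in\fk_P$, and hence $\Ad_g\bd\in\fk_P$.
\end{proof}

\section{Commutants and uniqueness}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume {\rm(BCH)}, {\rm(SG)} or {\rm(AP)}. Let $(\rho,\cH)$ be a smooth positive energy representation of $G^\sharp$ for which $V=V(\rho)$ is cyclic. Then:
\begin{enumerate}
\item $\cU(\n_+)V^\infty$ is dense in $\cH$.
\item Restriction to $V$ defines isomorphisms of von Neumann algebras
\[
\cB(\cH)^G\cong\cB(V)^H\qquad\text{and}\qquad\cB(\cH)^{G^\sharp}\cong\cB(V)^{H\times\R}.
\]
\item $\rho|_G$ extends to a smooth ground state representation $\rho_0$ of $G^\sharp$ whose energy-zero subspace is $V$. If $\rho$ is itself a ground state representation, then $V=\cH(0)$.
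\end{enumerate}
\end{theorem}

By (1), each function $g\mapsto p_V\rho(g)^{-1}\psi$ with $\psi\in\cH^\infty$ is determined by its Taylor series at the identity. These are the functions that play the role of holomorphic sections in \cite{Ni23}. Applying (2) to a direct sum yields the following.

\begin{corollary}\label{cor:unique}
Let $\rho_1$ and $\rho_2$ be as in Theorem~\ref{thm:main}. Restriction is a bijection
\[
\Hom_G(\cH_1,\cH_2)\to\Hom_H(V(\rho_1),V(\rho_2))
\]
between the spaces of bounded intertwiners, under which unitaries correspond to unitaries. In particular, the $H$-representation on $V(\rho)$ determines $\rho|_G$ up to unitary equivalence, and one is irreducible if and only if the other is. The same holds for $G^\sharp$ and $H\times\R$.
\end{corollary}

\subsubsection*{The proof of Theorem~\ref{thm:main}}

Fix a closed $H\times\R$-invariant subspace $W\subseteq V$, and let $Q$ be the orthogonal projection of $\cH$ onto $W$. Some care is needed, because we do not yet know that $W$ contains any smooth vectors.

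The projection $Q$ commutes with $H\times\R$. Hence
\begin{equation}\label{eq:hQ}
\ip{u^*\phi}{Qw}=\ip{\phi}{Quw}\qquad\big(u\in\cU(\h_\C\oplus\C\bd),\ \phi,w\in\cH^\infty\big).
\end{equation}
Together with \eqref{eq:E0}, this gives
\begin{equation}\label{eq:weak}
\ip{x^*v}{Qw}=\ip{Qv}{xw}\qquad(v,w\in V^\infty)
\end{equation}
for $x\in\cU(\g_\circ)$. By continuity, \eqref{eq:weak} holds for $x\in\cU(\g_\C)$. By \eqref{eq:hQ}, it then holds for all $x\in\cU(\g^\sharp_\C)=\cU(\g_\C)\C[\bd]$.

\begin{lemma}\label{lem:Qsmooth}
Under {\rm(BCH)}, we have $QV^\infty\subseteq V^\infty$.
\end{lemma}
\begin{proof}
Let $p_0:\g_\C\to\h_\C$ be the projection along $\n_-\oplus\n_+$. For $\xi\in\n_+$ put $\kappa(\xi):=p_0[\xi^*,\xi]\in i\h$. By \eqref{eq:E0}, $\ip{v}{\kappa(\xi)v}=\|\xi v\|^2\ge0$ for $v\in V^\infty$. By polarization, the span $\h_1$ of the elements $\kappa(\xi)$ contains $p_0[\n_-,\n_+]$. So $\h_1$ is an ideal of $\h_\C$, and $\n_-\oplus\h_1\oplus\n_+$ is a subalgebra.

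Let $x\in\cU(\n_+)$. Then $E_0(x^*x)\in\cU(\h_1)$ is a noncommutative polynomial in finitely many elements $\kappa_j=\kappa(\xi_j)$. Put $h:=i\sum_j\kappa_j\in\h$, and let $N$ be the self-adjoint operator on $V$ with $\rho(e^{sh})|_V=e^{isN}$. As $V^\infty$ is a core for $N$, we have $N\ge0$. For $v\in V^\infty$, consider
\[
F(s):=\ip{e^{isN}v}{\kappa_je^{isN}v}=\ip{v}{(e^{-s\ad h}\kappa_j)v}.
\]
On $\R$ we have $0\le F\le\ip{v}{Nv}$. By Lemma~\ref{lem:type}, $F$ is entire of exponential type at most $c$, with $c$ independent of $v$. Bernstein's inequality \cite[Ch.~11]{Bo54} gives $|F^{(k)}(0)|\le c^k\ip{v}{Nv}$. So Lemma~\ref{lem:comm} applies to each $\kappa_j$, with $\cF=V^\infty$. Hence there are $C$ and $m$ with
\[
\|xv\|^2=\ip{v}{E_0(x^*x)v}\le C^2\|(1+N)^mv\|^2\qquad(v\in V^\infty).
\]
Since $V^\infty$ is dense in $C^\infty(N)$, the bound $|\ip{x^*\phi}{v}|\le C\|\phi\|\|(1+N)^mv\|$ holds for all $v\in C^\infty(N)$ and $\phi\in\cH^\infty$. As $Q$ commutes with $N$, it holds in particular for $v\in QV^\infty$.

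Finally, $\cU(\g^\sharp_\C)=\cU(\n_+)\cU(\h_\C\oplus\C\bd)+\cU(\g^\sharp_\C)\n_-$. Let $w\in V^\infty$. The functional $\phi\mapsto\ip{y^*\phi}{Qw}$ vanishes if $y\in\cU(\g^\sharp_\C)\n_-$. If $y=xu$ with $x\in\cU(\n_+)$ and $u\in\cU(\h_\C\oplus\C\bd)$, it equals $\ip{x^*\phi}{Quw}$ by \eqref{eq:hQ}, and so it is bounded. Lemma~\ref{lem:smooth} shows that $Qw$ is smooth.
\end{proof}

\begin{proposition}\label{prop:orth}
We have $\rho(G^\sharp)W\perp V\ominus W$.
\end{proposition}
\begin{proof}
Assume (BCH). By Lemma~\ref{lem:Qsmooth}, $W^\infty$ is dense in $W$. By \eqref{eq:weak}, $\cU(\g_\C)W^\infty$ is orthogonal to $(1-Q)V^\infty$, which is dense in $V\ominus W$. Now apply Theorem~\ref{thm:inv}.

Assume (SG) or (AP), and let $g_1,\dots,g_m\in G$. Lemma~\ref{lem:dom} provides $h_1,\dots,h_m\in\h$. Put $z:=\sum_j(\bd+h_j)$, and let $N\ge0$ be the self-adjoint operator on $\cH$ with $\rho(e^{sz})=e^{isN}$. There are $y'_j$ arbitrarily close to $\Ad_{g_j}\bd$ with $0\preceq y'_j\preceq Cz$ for some $C$. Put
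\[
y_j:=\int f(s)\Ad(e^{sz})y'_j\,ds,
\]
where $f\in C_c^\infty(\R)$ is a probability density supported near $0$. Then $y_j$ is still arbitrarily close to $\Ad_{g_j}\bd$. Moreover $0\preceq y_j\preceq Cz$, and integration by parts gives $\pm(\ad z)^ky_j\preceq C\|f^{(k)}\|_1z$. By Lemma~\ref{lem:comm}, $-i\,d\rho(y_j)$ extends to a continuous operator $Y_j$ on $\cE:=C^\infty(N)$, and $0\le Y_j\le CN$ there.

Let $\mathcal A$ be the unital algebra of operators on $\cE$ generated by $N$ and all $e^{isN}Y_je^{-isN}$. Each of its elements continuously extends an element of $d\rho(\cU(\g^\sharp_\C))$. Since $e^{sz}\in H\times\R$, the projection $Q$ commutes with $N$, and $V^\infty$ is dense in $V\cap\cE$ for the topology of $\cE$. So \eqref{eq:weak} extends to $x\in\mathcal A$ and $v,w\in V\cap\cE$. Therefore $\cD:=\mathcal A(W\cap\cE)$ is orthogonal to $V\ominus W$. Its closure contains $W$.

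The space $\cD$ is invariant under $e^{i\R N}$, so Lemma~\ref{lem:key} applies with $Y=Y_j$ and $L=CN$. It shows that $\overline\cD$ is invariant under $\rho(e^{\R y_j})$ for every $j$. Consequently
\[
\rho(e^{t_1y_1}\cdots e^{t_my_m})W\perp V\ominus W\qquad(t_1,\dots,t_m\in\R).
\]
Let $y_j\to\Ad_{g_j}\bd$. We obtain $\rho(G_1)W\perp V\ominus W$, where $G_1\subseteq G^\sharp$ is the subgroup generated by $\exp(\R\Ad_G\bd)$. The closed span of $\rho(G_1)W$ is invariant under $G_1$ and under $H$, which normalizes $G_1$. By Lemma~\ref{lem:lie} it is $G^\sharp$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:inv} with $W=V$, the space $\cU(\g_\C)V^\infty$ is dense. Hence so is $\cU(\g_\circ)V^\infty=\cU(\m_+)V^\infty$. This proves (1), and shows that
\begin{equation}\label{eq:Vchar}
V=\big(\n_+\cU(\n_+)V^\infty\big)^\perp.
\end{equation}
If $T\in\cB(\cH)^G$ and $v\in V^\infty$, then $Tv$ is $G$-smooth and annihilated by $\n_-$. So $Tv\in V$ by \eqref{eq:Vchar}. Thus both restriction maps in (2) are well-defined $*$-homomorphisms. They are injective because $V$ is cyclic, and so they have norm-closed range.

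Let $W\subseteq V$ be closed and $H\times\R$-invariant. By Proposition~\ref{prop:orth}, the projection onto the closed span of $\rho(G^\sharp)W$ restricts on $V$ to the projection onto $W$. The projections span a norm-dense subspace of $\cB(V)^{H\times\R}$, so we obtain the second isomorphism in (2).

In particular, $U_t|_V$ extends to a unitary one-parameter group $S_t\in\cB(\cH)^{G^\sharp}$. It is strongly continuous, because $S_t\rho(g)v=\rho(g)U_tv$ for $v\in V$. Define $\rho_0(g,t):=\rho(g)U_tS_{-t}$. This is a unitary representation of $G^\sharp$ in which $\R$ fixes $V$ pointwise. The vectors in $V^\infty$ are smooth for $\rho_0$, so $\rho_0$ is smooth. By \eqref{eq:spec}, the vectors in $\cU(\n_+)V^\infty$ have non-negative $\rho_0$-spectrum. So $\rho_0$ is of positive energy by (1). By \eqref{eq:zero} and \eqref{eq:Vchar}, both $V(\rho_0)$ and the energy-zero subspace of $\rho_0$ equal $V$. The second isomorphism in (2), applied to $\rho_0$, now shows that every element of $\cB(V)^H$ extends to an element of $\cB(\cH)^G$. This completes the proof of (2).

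Finally, \eqref{eq:zero} and \eqref{eq:Vchar} give $\cH(0)\subseteq V$. If $\cH(0)$ is cyclic, then Proposition~\ref{prop:orth} with $W=\cH(0)$ gives $V=\cH(0)$.
\end{proof}

\section{Ground state representations}\label{sec:ground}

Let $\rho$ be a smooth ground state representation of $G^\sharp$. By \eqref{eq:zero}, Theorem~\ref{thm:main} applies as soon as smooth vectors are dense in $\cH(0)$. Often no hypothesis on $\rho$ is needed.

\begin{theorem}\label{thm:ground}
Assume one of the following:
\begin{enumerate}
\item[\rm(a)] {\rm(SG)} holds.
\item[\rm(b)] {\rm(AP)} holds, or {\rm(BCH)} holds and $\dot\alpha$ is equicontinuous.
\item[\rm(c)] {\rm(BCH)} holds and $G$ is a Banach--Lie group.
\end{enumerate}
Then every smooth ground state representation $\rho$ of $G^\sharp$ satisfies $V(\rho)=\cH(0)$ and $\cB(\cH)^G\cong\cB(\cH(0))^H$. It is determined up to unitary equivalence by the $H$-representation on $\cH(0)$. In case {\rm(a)}, Theorem~\ref{thm:main} applies to every smooth positive energy representation.
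\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:unique}, it suffices to show that $V(\rho)$ is cyclic. In cases (b) and (c) we do so by proving that $P_0\cH^\infty\subseteq\cH^\infty$, where $P_0$ is the projection onto $\cH(0)$. As $\R$ fixes $\cH(0)$, it is enough to prove smoothness for $G$.

(a) We repeat the argument of \cite[Prop.~7.1.14]{Ni23}. Suppose that the subrepresentation $(\rho(G)V)^\perp$ is non-zero, and let $m$ be the bottom of its energy spectrum. Applying a suitable $U_f$ to a smooth vector, we find in it a non-zero smooth vector with spectrum in $[m,m+\delta/2]$. By \eqref{eq:spec} this vector is annihilated by $\n_-$. So it lies in $V$, a contradiction.

(b) In both cases $\dot\alpha$ is equicontinuous. Let $\psi\in\cH^\infty$ and $x\in\cU(\g_\C)$. Then $\|xU_t\psi\|=\|\dot\alpha_{-t}(x)\psi\|\le C$ for all $t$. By the Mean Ergodic Theorem, $P_0\psi$ lies in the closed convex hull of the vectors $U_t\psi$. So $|\ip{x^*\phi}{P_0\psi}|\le C\|\phi\|$, and Lemma~\ref{lem:smooth} applies.

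(c) Put $\p:=\g\cap(\n_-+\n_+)$, so that $\g_\C=\p\oplus\fb_-$ as real Banach spaces. Let $X\in\p$, and write $X=\xi-\xi^*$ with $\xi\in\n_+$. By the Inverse Function Theorem,
\[
z\xi=\pi(z)*\beta(z)
\]
for $z$ in a disc $\Delta$ around $0$, with smooth maps $\pi:\Delta\to\p$ and $\beta:\Delta\to\fb_-$ that vanish at $0$. The derivative of $\pi$ at $0$ along the real axis is $X$. Put $g(z):=\exp\pi(z)$. Since $\pi(z)=(z\xi)*(-\beta(z))$, the $d\bar z$-component $a(z)$ of the left logarithmic derivative of $g$ lies in $\fb_-$. Let $a_0(z)$ be its component in $\h_\C$.

Fix $\psi\in\cH^\infty$. Let $\mathcal W$ be the span of the maps $w(z)=\eta_1(z)\cdots\eta_k(z)\psi$, with $k\ge0$ and $\eta_j\in C^\infty(\Delta,\h_\C)$. For $w\in\mathcal W$ and $\phi\in\cH^\infty$, put
\[
f_w(z):=\ip{\rho(g(z))^{-1}\phi}{P_0w(z)}.
\]
By \eqref{eq:zero}, and because $P_0$ commutes with $H$, we have $\bar\partial f_w=f_{w'}$ with $w':=\bar\partial w+a_0w\in\mathcal W$. Take $w\equiv\psi$ and $f:=f_w$. On a smaller disc we obtain $|\bar\partial^kf|\le C_k\|\phi\|$ for all $k\ge0$. Interior elliptic estimates for $\bar\partial^k$ then bound each derivative of $f$ at $0$ by a multiple of $\|\phi\|$. The $n$-th derivative along the real axis is $\ip{x^*\phi}{P_0\psi}$, where $x\in X^n+\cU_{n-1}$ and $\cU_n$ denotes the filtration of $\cU(\g_\C)$.

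We now show by induction on $n$ that $\phi\mapsto\ip{x^*\phi}{P_0\psi}$ is bounded for all $x\in\cU_n$ and $\psi\in\cH^\infty$. By polarization, $\cU_n$ is spanned by $\cU_{n-1}$, $\cU_{n-1}\h$ and the powers $X^n$ with $X\in\p$. The powers are handled by the preceding estimate and the induction hypothesis. For $\eta\in\h$ we have $\ip{(x\eta)^*\phi}{P_0\psi}=\ip{x^*\phi}{P_0\eta\psi}$, which handles $\cU_{n-1}\h$. Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

Since $H\subseteq G^\alpha$ and periodic actions satisfy (AP), we obtain the following.

\begin{corollary}\label{cor:NR}
If $\alpha$ is periodic, then every smooth ground state representation of a connected regular Fr\'echet--Lie group is strict in the sense of \cite{NR}.
\end{corollary}

The question in \cite{NR} is posed for continuous representations of topological groups, and we make no claim in that generality. In the smooth setting, our arguments leave two cases open.

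\begin{problem}\label{prob}
(i) Assume (BCH) but none of (a), (b), (c). Is $V(\rho)$ cyclic for every smooth ground state representation? (ii) Does Theorem~\ref{thm:main} hold whenever $\n_-+\h_\C+\n_+$ is dense in $\g_\C$?
\end{problem}

\section{Analytic vectors}\label{sec:analytic}

We now work in the setting of \cite[Sec.~7]{Ni23}, so that (BCH) holds. We say that $\g_\C$ has a \emph{local Gauss decomposition} if $(\xi_+,\xi_0,\xi_-)\mapsto\xi_+*\xi_0*\xi_-$ is biholomorphic between $0$-neighborhoods in $\n_+\times\h_\C\times\n_-$ and $\g_\C$. For Banach--Lie groups this is automatic, by the Inverse Function Theorem. The following theorem answers \cite[Problem~7.1.23]{Ni23}, by establishing the identity proposed there. Neither positive energy nor cyclicity is needed.

\begin{theorem}\label{thm:analytic}
Assume that $\g_\C$ has a local Gauss decomposition. Let $\rho$ be a smooth unitary representation of $G$, and let $V$ be the closure of the space of smooth vectors annihilated by $\n_-$. Then every $H$-analytic vector $v\in V$ is $G$-analytic.
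\end{theorem}
\begin{proof}
The map $\eta\mapsto\rho(e^\eta)v$ extends to a holomorphic map $\Psi$ into $V$, defined on a convex $0$-neighborhood in $\h_\C$ that is stable under $\eta\mapsto\eta^*$. The functionals $\ell_\eta:=\ip{\Psi(\eta^*)}{\cdot\,}$ depend holomorphically on $\eta$, and they vanish on $\n_+\cH^\infty$. For $\eta\in\h$ we have $\ell_\eta=\ip{v}{\rho(e^\eta)\,\cdot\,}$.

Let $\delta^l$ and $\delta^r$ be the left and right logarithmic derivatives in the local group $(\g_\C,*)$. For a smooth curve $\eta(t)$ near $0$ in $\h_\C$ and a smooth vector $\phi$, we have
\begin{equation}\label{eq:ell}
\tfrac d{dt}\ell_{\eta(t)}(\phi)=\ell_{\eta(t)}\big(\delta^l\eta(t)\,\phi\big).
\end{equation}
Indeed, both sides are holomorphic functions of $(\eta(t),\eta'(t))$, and they agree on real arguments.

For small $\xi\in\g$ and $t\in[0,1]$, write $t\xi=n_+(t)*n_0(t)*n_-(t)$. Taking right logarithmic derivatives gives
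\[
\xi=\delta^rn_++e^{\ad n_+}\delta^rn_0+\Ad(e^{t\xi})\delta^ln_-\ \in\ \n_++\delta^rn_0+\Ad(e^{t\xi})\n_-.
\]
Put $\eta(t):=n_0(1)*(-n_0(t))$, so that $\delta^l\eta=-\delta^rn_0$. Let $w$ be a smooth vector annihilated by $\n_-$. Then $\Ad(e^{t\xi})\n_-$ annihilates $\rho(e^{t\xi})w$, and \eqref{eq:ell} gives
\[
\tfrac d{dt}\ell_{\eta(t)}\big(\rho(e^{t\xi})w\big)=\ell_{\eta(t)}\big((\xi-\delta^rn_0)\rho(e^{t\xi})w\big)=0.
\]
Comparing $t=1$ with $t=0$ yields $\ip{v}{\rho(e^\xi)w}=\ell_{\xi_0}(w)$, where $\xi_0=n_0(1)$ is the middle factor of $\xi$. Both sides are continuous in $w$, so we may take $w=v$. Hence $g\mapsto\ip{v}{\rho(g)v}$ is analytic near the identity. For a BCH Fr\'echet--Lie group, this implies that $v$ is an analytic vector \cite[Thm.~5.2]{Ne11}.
\end{proof}

\begin{corollary}
Assume that $\g_\C$ has a local Gauss decomposition, and let $\rho$ be as in Theorem~\ref{thm:main}. Let $\sigma$ be the $H$-representation on $V(\rho)$. Then $\rho|_G$ is holomorphically induced from $\sigma$, in the sense of \cite{Ni23}, if and only if $\sigma$ has a dense set of analytic vectors. If $G$ is a Banach--Lie group, this applies to every smooth ground state representation.
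\end{corollary}
\begin{proof}
Necessity is part of the definition in \cite{Ni23}. Conversely, Theorem~\ref{thm:analytic} shows that $G$-analytic vectors are dense in $V(\rho)$, so that \cite[Thm.~7.1.6]{Ni23} applies. The last claim follows from Theorem~\ref{thm:ground}(c).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A ground state representation without analytic vectors]
Let $E:=L^2([0,1],\C)$, with $(u_te)(p):=e^{itp}e(p)$. Consider the Fr\'echet spaces $\mathbf L:=\bigcap_{q<\infty}L^q([0,1],\R)$ and $\mathbf E:=\bigcap_{q<\infty}L^q([0,1],E)$. With pointwise operations, the product
\[
(s,e)(s',e'):=(s+s'-\Im\ip{e}{e'},\,e+e')
\]
makes $G:=\mathbf L\times\mathbf E$ a two-step nilpotent Fr\'echet--Lie group, which is regular and BCH. The action $\alpha_t(s,e):=(s,u_te)$ is equicontinuous and has $H=\mathbf L$. The splitting condition holds by dominated convergence, with $\n_+\cong\mathbf E$. Neither (SG) nor (AP) holds.

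Let $\cF(E)$ be the symmetric Fock space, with Weyl operators $\mathsf W(e)$. On $\cH:=L^2([0,1],\cF(E))$ define
\[
(\rho(s,e)\psi)(x):=e^{is(x)}\mathsf W(e(x))\psi(x),
\]
and let $U_t$ act by the second quantization of $u_t$. The constant vacuum function is cyclic. Its matrix coefficient $\int_0^1e^{is(x)-\|e(x)\|^2/2}dx$ is smooth by H\"older's inequality, so it is a smooth vector \cite[Thm.~7.2]{Ne10}. Thus $\rho$ is a smooth ground state representation, with $\cH(0)=L^2([0,1])$.

Given $\psi\ne0$, there is a non-negative $s\in\mathbf L$ with $\int_0^1e^{\epsilon s(x)}\|\psi(x)\|^2dx=\infty$ for all $\epsilon>0$. Then $t\mapsto\rho(ts,0)\psi$ is not analytic. So $\rho$ has no non-zero analytic vectors, and the results of \cite{Ni23} do not apply. Theorem~\ref{thm:ground}(b) shows that $\rho$ is the only smooth ground state representation with this $H$-action on $\cH(0)$, and that its commutant is $L^\infty([0,1])$.
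\end{example}

\begin{example}[Groups that are not BCH]
Every smooth $\T$-action satisfies (SG), because the Fourier series of an element of $\g_\C$ converges absolutely. So Theorem~\ref{thm:main} applies to all smooth positive energy representations of $G\rtimes\T$, for any connected regular Fr\'echet--Lie group $G$. This includes $\operatorname{Diff}(M)_0$ and $\operatorname{Aut}(P)_0$, for a principal bundle $P\to M$ with compact total space and a smooth $\T$-action, as well as their central $\T$-extensions to which the action lifts smoothly. For the Virasoro group $H$ is abelian, so an irreducible smooth positive energy representation is determined by a character of $H$. This recovers the uniqueness statement in the classification of \cite{NS15}.
\end{example}

\begin{example}[Quasi-periodic flows]
Suppose that $\T^n$ acts smoothly on $G$, and that $\alpha$ is the restriction to a one-parameter subgroup. Then (AP) holds, although for an irrational flow the spectrum of $\dot\alpha$ typically accumulates at $0$. Theorem~\ref{thm:ground}(b) applies without any splitting condition. This covers the Kronecker flows on the identity component of the unitary group of the smooth noncommutative torus, for which \cite[Sec.~8]{Ni23} treats analytically ground state representations of a periodic flow.
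\end{example}

\begin{thebibliography}{NSZ15}

\bibitem[Bo54]{Bo54} R.P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem[BP78]{BP78} E. Berkson and H. Porta. Semigroups of analytic functions and composition operators. \emph{Michigan Math. J.}, 25:101--115, 1978.

\bibitem[JN21]{JN21} B. Janssens and K.-H. Neeb. Positive energy representations of gauge groups I: Localization. arXiv:2108.03501.

\bibitem[Ne06]{Ne06} K.-H. Neeb. Towards a Lie theory of locally convex groups. \emph{Jpn. J. Math.}, 1:291--468, 2006.

\bibitem[Ne10]{Ne10} K.-H. Neeb. On differentiable vectors for representations of infinite dimensional Lie groups. \emph{J. Funct. Anal.}, 259:2814--2855, 2010.

\bibitem[Ne11]{Ne11} K.-H. Neeb. On analytic vectors for unitary representations of infinite dimensional Lie groups. \emph{Ann. Inst. Fourier}, 61:1839--1874, 2011.

\bibitem[Ne13]{Ne13} K.-H. Neeb. Holomorphic realization of unitary representations of Banach--Lie groups. In \emph{Lie Groups: Structure, Actions, and Representations}, pages 185--223. Birkh\"auser, 2013.

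\bibitem[Ne14]{Ne14} K.-H. Neeb. Semibounded unitary representations of double extensions of Hilbert-loop groups. \emph{Ann. Inst. Fourier}, 64:1823--1892, 2014.

\bibitem[Ni23]{Ni23} M. Niestijl. Holomorphic induction beyond the norm-continuous setting, with applications to positive energy representations. arXiv:2301.05129.

\bibitem[NR]{NR} K.-H. Neeb and F.G. Russo. Ground state representations of topological groups. \emph{Math. Ann.}; arXiv:2108.00757.

\bibitem[NS15]{NS15} K.-H. Neeb and H. Salmasian. Classification of positive energy representations of the Virasoro group. \emph{Int. Math. Res. Not.}, 2015(18):8620--8656.

\bibitem[NSZ15]{NSZ15} K.-H. Neeb, H. Salmasian and C. Zellner. On an invariance property of the space of smooth vectors. \emph{Kyoto J. Math.}, 55:501--515, 2015.

\bibitem[Po72]{Po72} N.S. Poulsen. On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups. \emph{J. Funct. Anal.}, 9:87--120, 1972.

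\bibitem[RS75]{RS75} M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics II}. Academic Press, 1975.

\bibitem[Ta11]{Ta11} Y. Tanimoto. Ground state representations of loop algebras. arXiv:1005.0270.

\bibitem[TL99]{TL99} V. Toledano Laredo. Integrating unitary representations of infinite-dimensional Lie groups. \emph{J. Funct. Anal.}, 161:478--508, 1999.

\bibitem[Ze15]{Ze15} C. Zellner. On the existence of regular vectors. arXiv:1510.08727.

\end{thebibliography}
\end{document}
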